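\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tdiv}{T_G^{\mathrm{div}}}

\begin{document}

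\title[Companionability for arbitrary definable groups]{Companionability Characterization for Subgroups of Arbitrary Definable Groups in O-minimal Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C10 Secondary 03C64}

\begin{abstract}
Let $G$ be a group definable in an o-minimal theory $T$. We prove that the expansion of $T$ by a predicate for a subgroup of $G$ has a model companion if and only if $G^0$ is abelian and $G$ has no definable local one-parameter subgroup. There is no hypothesis on the dimension, torsion, connectedness or commutativity of $G$, and $T$ need not expand an ordered group. For connected abelian $G$ the same criterion applies to dense, codense, divisible subgroups, which extends a theorem of Block Gorman from ordered groups of dimension one to all dimensions. As applications, we prove a conjecture of Chini on generic endomorphisms and answer a question of d'Elb\'ee on abelian varieties.

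\smallskip
\noindent\textbf{Keywords.} o-minimality, model companion, definable group, generic subgroup, generic endomorphism
\end{abstract}

\maketitle

\section{Introduction}

Chatzidakis and Pillay \cite{CP98} showed that uniform finiteness is enough to add a generic unary predicate to a theory. If the predicate must be a subgroup, this can fail: d'Elb\'ee \cite{E21a} observed that there is no model companion for an additive subgroup of a field of characteristic zero. Block Gorman \cite{BG23} found the exact dividing line for dense, codense, divisible subgroups of an ordered group $\mathbf D$ whose universe is an interval in an o-minimal expansion of an ordered group. There, a model companion exists precisely when every definable family of local endomorphisms of $\mathbf D$ has finitely many germs at the identity. We find the dividing line for every definable group in every o-minimal theory.

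Let $T$ be a complete, model complete, o-minimal theory of densely ordered structures in a language $\calL$, and let $G$ be a $\emptyset$-definable group. Let $T_G$ be the $\calL\cup\{P\}$-theory consisting of $T$ and the statement that $P$ is a subgroup of $G$. A \emph{local one-parameter subgroup} of $G$ is an injective map $\lambda:(-\epsilon,\epsilon)\to G$, definable with parameters in a model of $T$, where $(-\epsilon,\epsilon)$ is an interval in some definable real closed field and
\[
\lambda(s+t)=\lambda(s)\lambda(t)\qquad\text{whenever } s,\,t,\,s+t\in(-\epsilon,\epsilon).
\]
Since $T$ is complete, the existence of such a map does not depend on the model. Our main result is the following.

\begin{theoremA}[Theorem \ref{main}]\label{A}
The theory $T_G$ has a model companion if and only if the definably connected component $G^0$ is abelian and $G$ has no local one-parameter subgroup.
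\end{theoremA}

For definably connected abelian $G$, let $\Tdiv$ be $T_G$ together with the statement that $P$ is divisible. We consider divisible predicates only for such $G$. For nonempty $X\subseteq G^n$, let $\Lambda(X)$ be the group of those $k\in\Z^n$ for which $k_1x_1+\dots+k_nx_n$ takes finitely many values on $X$.

\begin{theoremA}[Theorem \ref{abelian}]\label{B}
For $G$ infinite, definably connected and abelian, the following are equivalent:
\begin{enumerate}
\item $G$ has no local one-parameter subgroup;
\item $\Tdiv$ has a model companion;
\item $\Tdiv\cup\{P\text{ is dense and codense in }G\}$ has a model companion;
\item for all $n$, the map $\Lambda$ takes finitely many values on each definable family of nonempty subsets of $G^n$.
\end{enumerate}
\end{theoremA}

The case $G=\mathbf D$ gives Block Gorman's theorem (Example \ref{dimone}). The criterion by germs of endomorphisms of $G$ is already false in dimension two (Example \ref{vectorext}). For algebraic groups the new criterion takes a familiar form.

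\begin{theoremA}[Theorem \ref{algebraic}]\label{C}
If $T$ is the theory of a real closed field and $G$ is the group of points of an algebraic group $\bG$, then $T_G$ has a model companion if and only if $\bG^0$ is a semiabelian variety.
\end{theoremA}

Thus a model companion exists for:
\begin{itemize}
\item $\R^\times$, $\mathbb C^\times$, $\mathrm O_2(\R)$ and all abelian varieties, in the real field;
\item every group definable in an ordered vector space.
\end{itemize}
There is none for:
\begin{itemize}
\item $\mathrm{SO}_3(\R)$, $\SL_2(\R)$ and the affine group of the line, in the real field;
\item $\mathrm{SO}_2(\R)$, in $\R_{\mathrm{an}}$.
\end{itemize}

Chini \cite{C25} studies theories $T^C_\theta$ which add to $T$ an endomorphism $\theta$ of a definable vector space $\VV$ over a field $K$, subject to constraints $C$. He shows that d'Elb\'ee's condition (H4) is sufficient for a model companion. In \cite{C26} he conjectures that it is also necessary in o-minimal expansions of ordered groups, and proves this when $K=\Q$ and $\VV$ is an interval with continuous operations. We prove the conjecture, in every o-minimal theory.

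\begin{theoremA}[Theorem \ref{endo}]\label{D}
For nontrivial $C$, the theory $T^C_\theta$ has a model companion if and only if \textup{(H4)} holds, if and only if $\VV$ has no local one-parameter subgroup.
\end{theoremA}

The rest of this section collects background and preliminaries. Section \ref{general} proves a finiteness theorem for $\Lambda$, then the negative and positive halves of Theorems \ref{A} and \ref{B}. Section \ref{examples} contains Theorem \ref{C} and further examples, and Section \ref{endos} contains Theorem \ref{D}.

\subsection{Background}
D'Elb\'ee \cite{E21a} gives a general sufficient condition for the existence of a generic expansion by a reduct. In \cite{E21b} he verifies it for abelian varieties with endomorphism ring $\Z$ over algebraically closed fields of characteristic zero, and asks whether the hypothesis on endomorphisms is necessary. Proposition \ref{abvar} shows that it is not. For semiabelian varieties, finiteness statements like Theorem \ref{B}(4) are known in connection with the weak form of Zilber's conjecture on intersections with tori; see \cite{K09,BGH14}. Our proof uses no differentiation. It constructs a field from endomorphisms of a minimal infinitesimal subgroup, in the tradition of Zilber's field theorem and of the work of Peterzil and Starchenko on families of homomorphisms \cite{PS00}.

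The negative results of \cite{E21a} and \cite{BG23} define a countably infinite set of scalars preserving the predicate. Proposition \ref{central} adapts their idea. In a nonabelian group, conjugation by elements of $P$ can supply many more such scalars, or there may be no scalars at all, so other obstructions are needed. For solvable groups we use nilpotence of unbounded order, an idea that Cherlin \cite{Ch73} used for commutative rings. For nonsolvable groups we use the degree of a map $S^1\times S^2\to \mathrm{SU}(2)$.

\subsection*{Notation}
We work in a monster model $\UU$ of $T$, and $M,N$ denote small elementary submodels. ``Definable'' means $\calL$-definable with parameters. We identify a definable set $X$ with $X(\UU)$. A point $c$ of an $M$-definable set $X$ is \emph{generic over $M$} if $\dim(c/M)=\dim X$. Models of $T_G$ are written $(M,H)$, so $(N,H')$ extends $(M,H)$ when $M\preccurlyeq N$ and $H'\cap G(M)=H$. The theories $T_G$ and $\Tdiv$ are inductive, so each has a model companion exactly when its existentially closed models form an elementary class. The letter $R$ denotes a definable real closed field, and $\bC=R[\sqrt{-1}]$.

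\subsection{Preliminaries}
We use cell decomposition and dimension theory as in \cite{vdD98}, and the following results, which hold in any o-minimal structure.

\begin{fact}\label{facts}\leavevmode
\begin{enumerate}
\item \cite{P88} A definable group $G$ has a definable manifold topology making it a Hausdorff topological group, and definable homomorphisms are continuous. There is a least definable subgroup $G^0$ of finite index, and it lies in every definable subgroup of dimension $\dim G$.
\item \cite{S94} A definable abelian group has finite $m$-torsion for each $m\geq1$. Hence it is divisible if it is definably connected.
\item \cite{EPR14} Every interpretable group is definably isomorphic to a definable group.
\item \cite{G05,EPR14} Dimension extends additively to imaginaries, and infinite interpretable sets have positive dimension.
\item \cite{PSt99} An infinite definable division ring has a definable real closed subfield.
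\item \cite[Theorems 3.1, 3.2, 4.1]{PPS00} A definably connected centerless group is a direct product of definable subgroups, each definably isomorphic to a subgroup of $\GL_n(R)$ for some $n$ and $R$. If the group has no nontrivial abelian normal subgroup, these linear groups can be taken semialgebraic.
\end{enumerate}
\end{fact}

A definable real closed field $R$ has dimension one, and the structure induced on it is o-minimal. So definable subgroups of $(R^d,+)$ are subspaces, and definable homomorphisms between them are linear. Local one-parameter subgroups are continuous, being continuous at some point. We will often use that if $\emptyset\neq Y\subseteq X\subseteq G^n$ are $M$-definable of the same dimension, then some point of $Y(M)$ is interior to $Y$ in $X$. This follows by applying the frontier inequality in a chart.

\begin{lem}\label{generic}
Let $X$ and $f:X\to\UU^k$ be $M$-definable, and let $c\in X$ be generic over $M$. If $f(c)\in M^k$, then $f$ is constant on $X\cap U$ for some open box $U\ni c$. Otherwise $f(X\cap U)$ is infinite for every open box $U\ni c$. The first case holds exactly when the fiber of $f$ through $c$ has dimension $\dim X$.
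\end{lem}
\begin{proof}
If $f(c)\in M^k$, the frontier of $X\setminus f^{-1}(f(c))$ is $M$-definable of dimension less than $\dim X$, so it omits $c$. If $f(X\cap U)$ is finite, shrink $U$ so that its tuple $u$ of endpoints is independent over $Mc$. Then $f(c)$ lies in $\dcl(Mu)\cap\dcl(Mc)=M$. The last assertion holds because $c$ is generic and only finitely many fibers have dimension $\dim X$.
\end{proof}

Let $\mu_M$ be the intersection of the $M$-definable neighborhoods of the identity in $G$. It is a subgroup of $G^0$, is normalized by $G(M)$, meets $G(M)$ trivially, and contains points generic in $G$ over $M$. Hence for $H\leq G(M)$ and $g\in\mu_M$,
\begin{equation}\label{inf}
\langle H,g\rangle\cap G(M)=H\qquad\text{and}\qquad\langle H,g\rangle\cap\mu_M=\langle hgh^{-1}:h\in H\rangle .
\end{equation}
An $M$-definable subset of $G$ containing a generic point contains $y\mu_M$ for some $y\in G(M)$. A definable subgroup containing $\mu_M$ contains $G^0$.

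Now let $A$ be an $M$-definable abelian group, written additively, and let $\mu=\mu_M\leq A$. The group $\mu$ is torsion-free by Fact \ref{facts}(2). A \emph{local subgroup} of $A^n$ is a subgroup of $\mu^n$ that is type-definable over $M$. Its dimension is the least dimension of an $M$-definable superset. A \emph{morphism} of local subgroups is a homomorphism whose graph is type-definable over $M$; by compactness it is the restriction of an $M$-definable function. Sums, intersections, kernels and images are again local subgroups. A nonzero local subgroup is \emph{minimal} if it has no nonzero proper local subgroup. A morphism between minimal local subgroups is therefore zero or invertible.

\begin{lem}\label{local}
Every local subgroup $S$ of $A^n$ equals $X\cap\mu^n$ for an $M$-definable $X$ with $\dim X=\dim S$. If $S\leq S'$ are local subgroups of equal dimension, then $S=S'$. In particular, every nonzero local subgroup contains a minimal one.
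\end{lem}
\begin{proof}
Let $S\leq S'$ have equal dimension; we allow $S=S'$. Choose an $M$-definable $X'\supseteq S'$ of that dimension, and by compactness an $M$-definable $X\supseteq S'$ with $X+X\subseteq X'$. Given any $M$-definable $Z\supseteq S$, choose an $M$-definable $Y$ with $S\subseteq Y\subseteq X$ and $Y-Y\subseteq Z$. Some $y\in Y(M)$ is interior to $Y$ in $X'$. Then $y+(X\cap\mu^n)\subseteq Y$, so $X\cap\mu^n\subseteq Z$. As $Z$ was arbitrary, $S'\subseteq X\cap\mu^n\subseteq S$.
\end{proof}

\section{Model Companion for an Arbitrary Definable Group}\label{general}

\subsection{Linear relations in definable families}
In this subsection $A$ is an abelian group definable over a $|T|^+$-saturated model $M$.

\begin{lem}\label{field}
Let $B$ be a minimal local subgroup of $A$. If some definable family of functions induces infinitely many endomorphisms of $B$, then $A$ has a local one-parameter subgroup.
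\end{lem}
\begin{proof}
Write $B=X\cap\mu$ as in Lemma \ref{local}. Fix a finite tuple $p$ from $M$ over which $A$, its topology and $X$ are defined. The morphisms $B\to B$ form a division ring $D$ of characteristic zero, so $B$ is a $\Q$-vector space.

Let $(F_c)$ be a $p$-definable family of functions $A\to A$. For $c$ in $M$, the function $F_c$ induces an element of $D$ if and only if $F_c|_X$ is continuous at $0$ and, near $0$, is additive with values in $X$. Two such functions induce the same element if and only if they agree on $X$ near $0$. These conditions are $p$-definable, as are the conditions that one germ is the sum or the composite of two others. So $D$ is a directed union of at most $|T|$ sets $D_j$ interpretable in $M$ over $p$, on which the ring operations are definable. We regard the elements of $D$ as imaginaries.

\smallskip
\emph{Step 1: if $f\in D$ and $0\neq e\in B$, then $f\in\dcl^{\mathrm{eq}}(p,e,f(e))$.}
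Let $F_c$ induce $f$, and let $\sigma$ be an automorphism of $\UU$ fixing $p$, $e$ and $f(e)$. The elements $e/m$ and $f(e)/m$ of $B$ are algebraic, hence definable, over these parameters. So the type-definable group
\[
Q=\{x\in B\cap\sigma B: F_c(x)=F_{\sigma c}(x)\}
\]
contains every $e/m$ and is infinite. It has nonzero points in every definable neighborhood of $0$, since otherwise compactness would place it in a discrete, hence finite, definable set. Now in $M$, two members of the family that induce elements of $D$ and agree at nonzero points of $X$ arbitrarily near $0$ have the same germ, because their difference is not injective on $B$. This statement is first-order over $p$, so it holds in $\UU$. Hence $\sigma f=f$.

\smallskip
\emph{Step 2: $D$ is interpretable.}
Fix $e\in B$ with $\dim(e/M)=\dim X$. Then $e$ is independent from $M$ over $p$, and Step 1 gives
\[
\dim(f/p)=\dim(f/pe)\leq\dim(f(e)/pe)\leq\dim X\qquad(f\in D).
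\]
So we may choose $E$ of maximal dimension among the $D_j$, and $\dim E>0$ by hypothesis. For $f\in D$, the map $(u,v)\mapsto u+fv$ sends $E^2$ into some $D_j$, so it is not injective. Thus $f=(u'-u)(v-v')^{-1}$ for some $u,u',v,v'\in E$ with $v\neq v'$. By saturation a single $D_j$ contains all these quotients, so $D=D_j$.

\smallskip
\emph{Step 3: the one-parameter subgroup.}
By Fact \ref{facts}(3) and (5), we may identify a subfield of $D$ with $R(M)$ for a definable real closed field $R$. Enlarge $p$ to define this identification. Take $r_0\in R(M)$ generic over $p$, and $c$ in $M$ with $F_c$ inducing $r_0$. Let $c'$ be a $\dcl$-basis of $c$ over $pr_0$. Then $r_0$ is generic over $pc'$ and $c\in\dcl(pc'r_0)$. So on an interval $I\subseteq R$ there is a definable map $r\mapsto c(r)$ such that $F_{c(r)}$ induces $r$ for all $r\in I(M)$. Enlarge $p$ to define $I$ and this map, and put $\gamma(r)=F_{c(r)}(e)$.

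Choose $(x_0,y_0,z_0)\in I(M)^3$ generic over $p$ with $r_1:=x_0+y_0-z_0\in I$. The triple is also generic over $pe$. The equation
\[
\gamma(x+y-z)=\gamma(x)+\gamma(y)-\gamma(z)
\]
holds at this triple, hence on a box around it. Put $\lambda(s)=\gamma(r_1+s)-\gamma(r_1)$. For small $s,t$ we get
\[
\lambda(s+t)=\big(\gamma(x_0+s)-\gamma(x_0)\big)+\big(\gamma(y_0+t)-\gamma(y_0)\big).
\]
Setting $t=0$ and $s=0$ identifies the two summands as $\lambda(s)$ and $\lambda(t)$. Finally, $r_1$ is generic over $pe$, and $r_1\in\dcl(p,e,\gamma(r_1))$ by Step 1. So $\gamma$ is injective near $r_1$, and $\lambda$ is injective near $0$.
\end{proof}

For use in Section \ref{endos} we allow more scalars. Let $K$ be either $\Z$ or a field acting on $A$ by $M$-definable endomorphisms. Write $k\cdot x=\sum k_ix_i$, and for nonempty $X\subseteq A^n$ put
\[
\Lambda_K(X)=\{k\in K^n: k\cdot X\text{ is finite}\}.
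\]
Thus $\Lambda=\Lambda_\Z$.

\begin{thm}\label{finiteness}
If $A$ has no local one-parameter subgroup, then $\Lambda_K$ takes finitely many values on every definable family of nonempty subsets of $A^n$.
\end{thm}
\begin{proof}
We first show that $A^n$ has at most $|T|$ minimal local subgroups. By Lemma \ref{field}, a minimal local subgroup of $A$ has at most $|T|$ endomorphisms. So there are at most $|T|$ morphisms between any two of them. By Lemma \ref{local} there is a maximal direct sum $B_1\oplus\dots\oplus B_s$ of minimal local subgroups of $A$, and it contains all the others. If $S\leq\mu^n$ is minimal, each coordinate projection of $S$ is zero or minimal, so $S\leq(B_1\oplus\dots\oplus B_s)^n$. Of the $ns$ projections $\pi_j$ from $S$ to the summands, some $\pi_{j_0}$ is invertible. The morphisms $\pi_j\pi_{j_0}^{-1}$ determine $S$, which gives the bound.

Suppose the theorem fails, with $n$ least possible. Let $X_0,X_1,\dots$ belong to one definable family, with the modules $\Lambda_i=\Lambda_K(X_i)$ distinct. We may assume that the $X_i$ are infinite and that all parameters lie in $M$.

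\emph{A nonzero $e\in\mu^n$ is annihilated by only finitely many $\Lambda_i$.} Indeed, $L=\{k\in K^n:k\cdot e=0\}$ is free of rank $r<n$, as $\mu$ is a torsion-free $K$-module. A basis of $L$ defines a map $\pi:A^n\to A^r$ and identifies $\Lambda_K(\pi X_i)$ with $\Lambda_i\cap L$. By the choice of $n$, only finitely many $\Lambda_i$ lie in $L$.

Let $Y_{i,j}$ be the $5^j$-fold sumset of $X_i-X_i$. For each $i$ there is $j\leq n\dim A$ with $\dim Y_{i,j}=\dim Y_{i,j+1}$. Passing to a subsequence, assume that one $j$ works for all $i$, and put $Y_i=Y_{i,j}$. Some $y\in Y_i(M)$ is interior to $Y_i$ in $Y_{i,j+1}$. If $z\in\mu^n$ is a sum of four elements of $Y_i$, then $y+z\in Y_i$, so $z\in Y_i-Y_i$. Since $Y_i=-Y_i$, it follows that
\[
S_i=(Y_i-Y_i)\cap\mu^n
\]
is a local subgroup. It is nonzero, since $X_i$ has a nonisolated point in $M$. It is annihilated by $\Lambda_i$, since for $k\in\Lambda_i$ the set $k\cdot S_i$ lies both in $\mu$ and in a finite $M$-definable set.

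The sets $Y_i-Y_i$ belong to one definable family $(Z_b)$. The set of $b$ in $M$ for which $Z_b\cap\mu^n$ is a nonzero subgroup is definable in $M$. So is the set of $b$ for which $Z_b$ contains a given local subgroup, by Lemma \ref{local}. The former set is covered by the sets of the latter kind attached to minimal local subgroups, and there are at most $|T|$ of those. By saturation, finitely many suffice. Hence one minimal local subgroup lies in infinitely many $S_i$. Its nonzero elements are annihilated by infinitely many $\Lambda_i$, a contradiction.
\end{proof}

\subsection{The case that $G^0$ is nonabelian or has a local one-parameter subgroup}
If a model companion exists, every model extends to an $\aleph_1$-saturated existentially closed model. We derive a contradiction from this in three cases. Let $Z$ be the center of $G^0$.

\begin{prop}\label{central}
If $Z$ has a local one-parameter subgroup, then $T_G$ has no model companion. If in addition $G=Z$, then $\Tdiv$ has none.
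\end{prop}
\begin{proof}
Let $\lambda:(-\epsilon,\epsilon)\to Z$ be defined over $M$, where $(M,H)$ is $\aleph_1$-saturated and existentially closed. Let $Y$ be the set of $y\in(0,1]$ such that
\[
(M,H)\models\forall t\in(0,\epsilon)\ \big(P(\lambda(yt))\to P(\lambda(t))\big).
\]
It contains every $1/m$. Let $y\in Y$ and let $t>0$ be infinitesimal over $M$. By \eqref{inf} the group $\langle H,\lambda(yt)\rangle$ gives an extension of $(M,H)$, so by existential closedness it contains $\lambda(t)$. The group $G$ acts on $Z$ through $G/G^0$, so \eqref{inf} gives $\lambda(t)=r\lambda(yt)$ for some $r$ in the countable ring $\Z[G/G^0]$. Hence $\lambda(s/y)=r\lambda(s)$ for all small $s>0$. As $\lambda$ is injective, $r$ determines $y$. So $Y$ is countably infinite, contradicting saturation.

For $\Tdiv$, use the divisible group $H+\{\lambda(qyt):q\in\Q\}$ instead. This gives $Y\subseteq\Q$.
\end{proof}

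\begin{lem}\label{structure}
Suppose $G^0$ is solvable and nonabelian, and $Z$ has no local one-parameter subgroup. Then $G$ has a definable normal subgroup $V$ definably isomorphic to some $(R^d,+)$, with the following property. If $\rho:G\to\GL_d(R)$ is the action by conjugation, there are $0\neq u\in\bC^d$ and a nontrivial definable character $\chi:G^0\to\bC^\times$ such that $\rho(g)u=\chi(g)u$ for all $g\in G^0$.
\end{lem}
\begin{proof}
We first observe:
\begin{itemize}
\item[$(*)$] if $L\leq G^0$ is definably connected, $k\in G^0$, and $[g,k]\in Z$ for all $g\in L$, then $L$ centralizes $k$.
\end{itemize}
Indeed, $g\mapsto[g,k]$ is a homomorphism $L\to Z$, and $[g,k^m]=[g,k]^m$. If this homomorphism is nontrivial, its image is infinite. The sets $X_m=\{([g,k],[g,k^m]):g\in L\}\subseteq Z^2$ then lie in one definable family and satisfy $\Lambda(X_m)=\Z(m,-1)$, contrary to Theorem \ref{finiteness}.

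By $(*)$, the nontrivial group $\bar G=G^0/Z$ is centerless. By Fact \ref{facts}(6) it has a definably connected, solvable, nonabelian direct factor that embeds definably in some $\GL_n(R)$. Call a definable group a \emph{vector group} if it is definably isomorphic to some $(R^d,+)$. This class is closed under finite products, definable subgroups and definable quotients. By the Lie--Kolchin theorem, the unipotent elements of the factor form a nontrivial nilpotent normal subgroup. The center of that subgroup is a vector group, via the matrix logarithm.

So we can choose a nontrivial normal vector subgroup of $\bar G$ of least dimension. It has finitely many conjugates under $G$. Distinct conjugates intersect trivially and therefore commute. Their product is a vector group $A/Z$, where $A$ is normal in $G$. We have $A=A^0Z$, and $A^0$ is central in $A$ by $(*)$, so $A$ is abelian.

Choose $g\in G^0$ not centralizing $A$. The endomorphism $a\mapsto[g,a]$ of $A$ factors through $A/Z$, so its image is a nontrivial vector subgroup of $A$. Let $V$ be a vector subgroup of $A$ of maximal dimension. It contains all the others, so it is normal in $G$. By Lie--Kolchin, $\rho(G^0)$ has a common eigenvector $u$. If its character were trivial, the real or imaginary part of $u$ would span a line in $Z$, contrary to hypothesis.
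\end{proof}

\begin{prop}\label{solvable}
If $G^0$ is solvable and nonabelian, then $T_G$ has no model companion.
\end{prop}
\begin{proof}
By Proposition \ref{central} we may take $V=R^d$, $\rho$, $u$ and $\chi$ as in Lemma \ref{structure}. Rescale $u$ so that its real part $u_0$ is nonzero. Let $M_0$ contain all the parameters, and let $(M,H)$ be an $\aleph_1$-saturated existentially closed extension of $(M_0,\Z u_0)$. Then $u_0\in H$ and $u_0/2\notin H$. For $y\in R^\times$ consider the formula
\[
\varphi(y):\quad\exists x\in G\ \exists v\in V\ \big(P(x)\wedge P(v-2\rho(x)v)\wedge P(yv)\wedge\neg P(v)\big).
\]
It fails for $y=2^n$, because
\[
v=\sum_{j<n}(2\rho(x))^j\big(v-2\rho(x)v\big)+\rho(x)^n(2^nv).
\]
We claim that if $(M,H)\models\neg\varphi(y)$, then $2^my^{-1}u_0\in H$ for some $m\in\N$. By saturation one $m$ then works for all such $y$. Taking $y=2^{m+1}$ gives $u_0/2\in H$, a contradiction.

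To prove the claim, let $x\in\mu_M$ be generic over $M$, let $M_1\succcurlyeq M$ contain $x$, and put $H_1=\langle H,x\rangle$. Then $(M_1,H_1)$ extends $(M,H)$ by \eqref{inf}. Let $v\in V$ be generic over $M_1$, and put
\[
J=\Z[\rho(H_1)]\,(1-2\rho(x))+y\,\Z[\rho(H_1)].
\]
The subgroup $Jv$ of $V$ is normalized by $H_1$; let $H_2$ be their product. A matrix $\xi$ over $R(M_1)$ with $\xi v\in V(M_1)$ is zero. So $H_2\cap G(M_1)=H_1$, and $v\in H_2$ only if $1\in J$. By existential closedness $(x,v)$ cannot witness $\varphi(y)$, so $1\in J$.

Let $\Psi$ be the group of $M$-definable characters $G^0\to\bC^\times$. The values $\psi(x)$, for $\psi\in\Psi$, are linearly independent over $\bC(M)$. Indeed, a relation $\sum c_\psi\psi=0$ at $x$ holds on a coset $g\mu_M$, so $\sum c_\psi\psi(g)\psi$ vanishes on $\mu_M$. Distinct members of $\Psi$ have distinct restrictions to $\mu_M$, so all $c_\psi$ vanish by linear independence of characters.

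For $h\in H$, the vector $\rho(h)u$ is again a common eigenvector of $G^0$, with character in $\Psi$. So every element of $\rho(H_1)$ sends $u$ to some $\psi(x)\rho(h)u$. Applying the relation $1\in J$ to $u$, we get finite sums
\[
u=(1-2\chi(x))\sum_\psi\psi(x)a_\psi+y\sum_\psi\psi(x)b_\psi,\qquad a_\psi,b_\psi\in\Z[\rho(H)]u .
\]
Since $G^0$ is definably connected, $\chi$ has infinite order. Comparing coefficients of $\chi^k(x)$ gives
\[
\delta_{k,0}\,u=a_{\chi^k}-2a_{\chi^{k-1}}+yb_{\chi^k}\qquad(k\in\Z).
\]
Multiply by $2^{-k}$ and sum over $k$. The terms in $a$ cancel, so $2^my^{-1}u\in\Z[\rho(H)]u$ for some $m$. Taking real parts gives $2^my^{-1}u_0\in\Z[\rho(H)]u_0\subseteq H$.
\end{proof}

The nonsolvable case rests on a lemma about words with constants. Write $\delta(s)=\operatorname{diag}(s,s^{-1})$.

\begin{lem}\label{degree}
Over an algebraically closed field $F$ of characteristic zero, let $\iota:\SL_2\to\GL_n$ be a nontrivial algebraic representation. Fix $s_0\in F^\times$ and a group word $w(x,z_1,\dots,z_k)$. Then only finitely many $s\in F^\times$ admit $h\in\GL_n(F)^k$ such that
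\begin{equation}\label{word}
\iota(g\delta(s)g^{-1})=w\big(\iota(g\delta(s_0)g^{-1}),h\big)\qquad\text{for all }g\in\SL_2(F).
\end{equation}
\end{lem}
\begin{proof}
By the Lefschetz principle we may assume $F=\mathbb C$. The pairs $(s,h)$ satisfying \eqref{word} form an affine variety. If the lemma fails, this variety contains an irreducible curve on which $s$ is nonconstant. The function $s$ has a zero on the smooth projective model of the curve. A small circle around that zero gives a smooth loop $(s(\zeta),h(\zeta))$, $\zeta\in S^1$, of solutions, along which $s$ has winding number $m\neq0$.

Let $\Sigma=\mathrm{SU}(2)/\mathrm U(1)$, a $2$-sphere. For smooth $f:S^1\times\Sigma\to\GL_n(\mathbb C)$ put
\[
I(f)=\int_{S^1\times\Sigma}\tr\big((f^{-1}df)^3\big).
\]
The integrand is the pullback of a closed form, so $I$ is homotopy invariant. It vanishes if $f$ factors through $S^1$ or through $\Sigma$. Also $I(f_1f_2)=I(f_1)+I(f_2)$. To see this, put $\alpha=f_1^{-1}df_1$ and $\beta=df_2\,f_2^{-1}$. The integrand for $f_1f_2$ is
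\[
\tr\big((\alpha+\beta)^3\big)=\tr(\alpha^3)+\tr(\beta^3)-3\,d\tr(\alpha\beta),
\]
which is the Polyakov--Wiegmann identity.

Along the loop, both sides of \eqref{word} define maps on $S^1\times\Sigma$. The right side is a product of maps that factor through $S^1$ or $\Sigma$, so it has $I=0$. The left side is homotopic to $\iota\circ q$, where $q(\zeta,g)=g\delta(\zeta^m)g^{-1}$. The map $q:S^1\times\Sigma\to\mathrm{SU}(2)$ has degree $\pm2m$, since for $m=1$ it is the Weyl map, of degree $\pm2$. The pullback of $\tr((g^{-1}dg)^3)$ along $\iota$ is an invariant $3$-form on $\mathrm{SU}(2)$. On a standard $\mathfrak{sl}_2$-triple $(\mathsf h,\mathsf e,\mathsf f)$ its value is a nonzero multiple of $\tr(d\iota(\mathsf h)^2)>0$, so its integral is nonzero. Hence $I(\iota\circ q)\neq0$, a contradiction.
\end{proof}

\begin{prop}\label{nonsolvable}
If $G^0$ is not solvable, then $T_G$ has no model companion.
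\end{prop}
\begin{proof}
The solvable radical of $G^0$ is definable and solvable (see \cite{BJO12}). Applying Fact \ref{facts}(6) to the quotient gives a definable homomorphism from $G^0$ onto an infinite semialgebraic linear group over some $R$, with no nontrivial abelian normal subgroup. That group is open in the $R$-points of its Zariski closure, so the closure is semisimple. Induce this representation to $\rho:G\to\GL_n(R)$, and let $\bS\leq\GL_n(\bC)$ be the Zariski closure of $\rho(G^0)$. It is connected and nontrivial. It is semisimple, since its radical is trivial in each diagonal block. For every model $M$, the subgroup $\rho(\mu_M)$ is Zariski dense in $\bS$, because the preimage of its closure is a definable subgroup containing $\mu_M$.

By Zariski density and saturation, there is $a\in G^0$ such that $\rho(a)$ is semisimple of infinite order. Let $M_0$ contain $a$ and all the parameters, and let $(M,H)$ be an $\aleph_1$-saturated existentially closed extension of $(M_0,\langle a\rangle)$. Let $Y$ be the set of $b\in G(M)$ such that
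\[
(M,H)\models\forall g\in G^0\ \big(P(gag^{-1})\to P(gbg^{-1})\big).
\]
It contains every power of $a$. Let $b\in Y$, and let $g\in\mu_M$ be generic over $M$. The group $\langle H,gag^{-1}\rangle\leq\langle H,g\rangle$ gives an extension of $(M,H)$ by \eqref{inf}. Hence $gbg^{-1}=w(gag^{-1},h)$ for some word $w$ and some tuple $h$ from $H$. This equation in $g$ holds on a coset of $\mu_M$ in $G^0$, so
\begin{equation}\label{ident}
\sigma\rho(b)\sigma^{-1}=w\big(\sigma\rho(a)\sigma^{-1},\rho(h)\big)\qquad\text{for all }\sigma\in\bS .
\end{equation}
For fixed $w$, the existence of a tuple $h$ from $G$ satisfying \eqref{ident} is a definable condition on $b$. By saturation, finitely many words suffice for all of $Y$. So a single $w$ serves for $b=a^m$ for infinitely many $m$.

Place $\rho(a)$ in a maximal torus of $\bS$. The center of $\bS$ is finite, so for some root $\alpha$ the value $\alpha(\rho(a))$ is not a root of unity. Let $\iota:\SL_2\to\bS$ be the homomorphism attached to $\alpha$, and let $s_0^2=\alpha(\rho(a))$. Then $\rho(a)=\iota(\delta(s_0))z$, where $z\in\ker\alpha$ commutes with the image of $\iota$. Taking $\sigma=\iota(g)$ in \eqref{ident} gives, for infinitely many $m$ and suitable $h_m$,
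\[
\iota(g\delta(s_0^m)g^{-1})=w\big(\iota(g\delta(s_0)g^{-1})z,\rho(h_m)\big)z^{-m}\qquad\text{for all }g\in\SL_2(\bC).
\]
The right side is a fixed word in $\iota(g\delta(s_0)g^{-1})$ and the constants $z$, $z^{-m}$, $\rho(h_m)$. This contradicts Lemma \ref{degree}.
\end{proof}

\subsection{The case that $G^0$ is abelian and has no local one-parameter subgroup}
Until the end of the proof of Theorem \ref{positive}, assume that $A=G^0$ is abelian and has no local one-parameter subgroup.

Let $\Phi_n$ be the group of word maps $G^n\to G$. It is finitely generated, and the maps with values in $A$ form an abelian subgroup of finite index. So all subgroups of $\Phi_n$ are finitely generated. For $c\in G^n$ put
\[
W(c/M)=\{w\in\Phi_n:w(c)\in G(M)\}.
\]

\begin{lem}\label{uniform}
Let $(X_b)$ be a $\emptyset$-definable family of subsets of $G^n$. Only finitely many groups $W(c/M)$ occur, as $M$ ranges over models, $b$ over tuples from $M$, and $c$ over the points of $X_b$ generic over $M$.
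\end{lem}
\begin{proof}
Fix representatives $s$ for the cosets of $A^n$ in $G^n$. Apply Lemma \ref{generic} to generators of $W(c/M)$ and to the indicator function of the coset of $c$. We obtain a box $U\ni c$ such that $Y=X_b\cap U$ lies in one coset $sA^n$ and
\[
W(c/M)=\{w:w(Y)\text{ is finite}\}.
\]
For $x\in sA^n$, let $x^\#\in A^{n[G:A]}$ list the conjugates of the elements $s_i^{-1}x_i$ under $G/A$. For each $w$ there is an integer vector $k_{w,s}$ with $w(x)=w(s)\,(k_{w,s}\cdot x^\#)$ on $sA^n$. Hence $W(c/M)=\{w:k_{w,s}\in\Lambda(Y^\#)\}$. The sets $Y^\#$ lie in one definable family, so Theorem \ref{finiteness} applies.
\end{proof}

\begin{thm}\label{positive}
The theory $T_G$ has a model companion. If $G=A$, so does $\Tdiv$.
\end{thm}
\begin{proof}
Let $T^*$ be the common theory of the existentially closed models of $T_G$, and let $(M,H)\models T^*$. We show that $(M,H)$ is existentially closed. A \emph{solution} of a definable set $X_b\subseteq G^n\times G^m$ is a point $(x,y)\in X_b$ with all $x_i\in P$ and all $y_j\notin P$. Every existential sentence over $M$ is equivalent to a finite disjunction of assertions that such a set has a solution.

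So suppose $b$ is in $M$ and $X_b$ has a solution $c$ in an extension $(N,H_1)$. It suffices to find an $\calL\cup\{P\}$-formula $\Theta(z)$, true of $b$ in $(M,H)$, with this property: whenever $(M',H')\models T_G\cup\{\Theta(b')\}$, the set $X_{b'}$ has a solution in an extension of $(M',H')$. Indeed, $T^*$ then contains the sentence saying that $X_z$ has a solution whenever $\Theta(z)$ holds.

By adding coordinates, assume that $c_1,\dots,c_l$ (with $l\leq n$) lie in $H$ and represent all cosets of $H\cap A$ in $H$. Put $\Phi=\Phi_{n+m}$, $\Phi_x=\langle x_1,\dots,x_n\rangle\leq\Phi$ and $W=W(c/M)$. By shrinking $X_b$, which changes the family and $b$, assume that $c$ is generic in $X_b$ over $M$, that $X_b$ lies in one coset of $A^{n+m}$, and that all members of $W$ are constant on $X_b$.

Lemma \ref{uniform} attaches finitely many groups to the family. From each one not contained in $W$, choose an element outside $W$, and call these $u_1,\dots,u_r$. For each $j$ such that $W$ meets $y_j\Phi_x$, choose $v_j\in W\cap y_j\Phi_x$. Let $\Theta(z)$ say:
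\begin{enumerate}
\item[(i)] $X_z$ is nonempty and lies in one coset of $A^{n+m}$, and all members of $W$ are constant on it;
\item[(ii)] removing from $X_z$ all fibers of dimension $\dim X_z$ of the maps $u_i|_{X_z}$ leaves a set of dimension $\dim X_z$;
\item[(iii)] for all $(x,y)\in X_z$, each $x_i$ normalizes $P\cap A$, and $P=\bigcup_{i\leq l}x_i(P\cap A)$;
\item[(iv)] the values on $X_z$ of the members of $W\cap\Phi_x$ lie in $P$, and those of the $v_j$ do not.
\end{enumerate}
This is first-order, because $W$ and $W\cap\Phi_x$ are finitely generated and dimension is definable.

The tuple $b$ satisfies (i) by construction, (ii) by Lemma \ref{generic}, and (iv) because $c$ is a solution in $(N,H_1)$. For (iii), let $(x,y)\in X_b(M)$. Then $x_i$ acts on $A$ as $c_i\in H_1$ does, so it normalizes $H_1\cap A(M)=H\cap A$. Also $x_i=c_i$ for $i\leq l$.

Now let $(M',H')\models T_G\cup\{\Theta(b')\}$, and let $d$ be generic over $M'$ in the set described in (ii). Then $W(d/M')$ contains $W$, omits every $u_i$, and is one of the finitely many groups above. So $W(d/M')=W$. Put $Q=\langle d_1,\dots,d_n\rangle$. By (i) and (iii), $H''=(H'\cap A)Q$ is a group containing $H'$. By (iv), $Q\cap G(M')\subseteq H'$, and so $H''\cap G(M')=H'$. Suppose $d_{n+j}\in H''$. Then $y_jw\in W$ for some $w\in\Phi_x$, so $v_j$ is defined. But then $v_j(d)\in H''\cap G(M')=H'$, contrary to (iv). Thus $d$ is a solution in an extension of $(M',H')$.

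For $\Tdiv$ we repeat the argument within the class of divisible subgroups, with two additions. First, put $E=A(M)+\langle c\rangle$. The group $A(M)+H_1$ is divisible and contains all torsion of $A$, so $A/(A(M)+H_1)$ is torsion-free. Also $E\cap(A(M)+H_1)$ is generated over $A(M)$ by finitely many elements of $E\cap H_1$. At the start, add these to the first block of coordinates of $c$. Then
\[
\Phi/(W+\Phi_x)\cong E/(A(M)+\langle c_1,\dots,c_n\rangle)\quad\text{is torsion-free.}
\]

Second, we enlarge $H''$ to a divisible group. The quotient $H''/H'$ is finitely generated and embeds in the torsion-free group $A/A(M')$, so it is free, say of rank $e$. Lift a basis to $H''$, and use divisibility of $A$ to extend the resulting map $\Z^e\to H''$ to $\kappa:\Q^e\to A$. Then $\kappa(q)\notin A(M')$ for $q\neq0$. The group $H^\dagger=H'+\kappa(\Q^e)$ is divisible. Put $E'=A(M')+\langle d\rangle$. Since $W(d/M')=W$, the group $E'/(A(M')+\kappa(\Z^e))$ is torsion-free. So $\kappa(q)\in E'$ implies $q\in\Z^e$, whence $H^\dagger\cap E'=H''$. Thus $H^\dagger$ gives an extension of $(M',H')$ in which $d$ is a solution.
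\end{proof}

\begin{thm}[Theorem \ref{A}]\label{main}
For any $\emptyset$-definable group $G$, the theory $T_G$ has a model companion if and only if $G^0$ is abelian and $G$ has no local one-parameter subgroup.
\end{thm}
\begin{proof}
Theorem \ref{positive} gives sufficiency. If $G^0$ is nonabelian, apply Proposition \ref{solvable} or \ref{nonsolvable}. If $G^0$ is abelian, a local one-parameter subgroup of $G$ restricts to one of $Z=G^0$, and Proposition \ref{central} applies.
\end{proof}

\begin{thm}[Theorem \ref{B}]\label{abelian}
For $G$ infinite, definably connected and abelian, conditions \textup{(1)--(4)} of Theorem \ref{B} are equivalent.
\end{thm}
\begin{proof}
Theorem \ref{positive} and Proposition \ref{central} give (1)$\Leftrightarrow$(2), and Theorem \ref{finiteness} gives (1)$\Rightarrow$(4). Given a local one-parameter subgroup $\lambda$, the sets $\{(\lambda(t),\lambda(t/m)):0<t<\epsilon\}$ lie in one definable family and have $\Lambda=\Z(1,-m)$. So (4)$\Rightarrow$(1).

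For (2)$\Leftrightarrow$(3), it suffices to show that $H$ is dense and codense in each existentially closed model $(M,H)$ of $\Tdiv$, since the two theories then have the same universal consequences. Let $a,a'$ be independent generic points of a nonempty $M$-definable open set. Choose a homomorphism $\kappa:\Q\to G$ with $\kappa(1)=a$. Then $H+\kappa(\Q)$ meets $G(M)$ in $H$ and contains $a$. It lies in $\dcl(Ma)$, so it omits $a'$. Existential closedness now gives points of the open set in $H$ and outside $H$.
\end{proof}

\section{Examples}\label{examples}

\begin{ex}\label{dimone}
Let $G=\mathbf D$ be an ordered group of dimension one. Then $\mu$ is minimal, so by Lemma \ref{field} an infinite definable family of germs of endomorphisms yields a local one-parameter subgroup. Conversely, a local one-parameter subgroup $\lambda$ is a local isomorphism, and the maps $x\mapsto\lambda(r\lambda^{-1}(x))$ have distinct germs. So Theorem \ref{B} specializes to the main theorem of \cite{BG23}.
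\end{ex}

\begin{ex}
Suppose $T$ defines no infinite field, as for ordered vector spaces. Then there are no local one-parameter subgroups, and $G^0$ is abelian by Lemma \ref{structure} and Fact \ref{facts}(6). So $T_G$ has a model companion for every $G$.
\end{ex}

\subsection{The case that $G$ is an algebraic group over a real closed field}

\begin{thm}[Theorem \ref{C}]\label{algebraic}
Let $\bG$ be an algebraic group over a real closed field $k$, let $T$ be the theory of $k$ with constants for its elements, and let $G=\bG(\UU)$. Then $T_G$ has a model companion if and only if $\bG^0$ is a semiabelian variety.
\end{thm}
\begin{proof}
The group $G^0$ is Zariski dense in $\bG^0$, so one is abelian exactly when the other is. A connected commutative group over $k$ is either semiabelian or contains a copy of $\Ga$ defined over $k$. In the second case it has a local one-parameter subgroup.

Conversely, let $\lambda$ be a local one-parameter subgroup. By \cite{OPP96} we may take its field to be $\UU$. The graph of its restriction to the infinitesimals is a divisible group inside a semialgebraic curve. The Zariski closure of this graph is therefore a connected one-dimensional subgroup of $\Ga\times\bG^0$, with both projections nontrivial. Being isogenous to $\Ga$, it is isomorphic to $\Ga$. So $\bG^0$ is not semiabelian. Now apply Theorem \ref{main}.
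\end{proof}

\begin{ex}\label{vectorext}
Let $\bG$ be the nonsplit extension of an elliptic curve $\mathbf E$ by $\Ga$, and let $G=\bG(\UU)^0$. Neither $T_G$ nor $\Tdiv$ has a model companion. Nevertheless, every definable family of local endomorphisms of $G$ has finitely many germs. Indeed, the Zariski closure of the graph of an endomorphism of $\mu$ is a connected algebraic subgroup of $\bG^2$ whose first projection is an isogeny. So a nonzero integer multiple of the endomorphism is algebraic. Since $\operatorname{Hom}(\bG,\Ga)=0$, the ring $\End(\bG)$ embeds in the countable ring $\End(\mathbf E)$. Thus an $\aleph_1$-saturated model has only countably many such germs, and each definable family has finitely many.
\end{ex}

\subsection{The case that $G$ is an abelian variety over an algebraically closed field}
The next result answers the question of \cite{E21b} mentioned in the introduction. Here the base theory is not o-minimal.

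\begin{prop}\label{abvar}
Let $G$ be any abelian variety over a field $k$ of characteristic zero. Let $T$ be the theory of its points in an algebraically closed field, with predicates for the $k$-subvarieties of its powers. Then the expansion of $T$ by a predicate for a divisible subgroup containing all torsion has a model companion.
\end{prop}
\begin{proof}
The theory $T$ has quantifier elimination, Zariski dimension is definable in families, and the last assertion of Lemma \ref{generic} holds for it. The group $G$ is divisible with finite $m$-torsion. The proof of Theorem \ref{positive} uses only these facts and Lemma \ref{uniform}, which we now verify.

Write the universal domain as $R[\sqrt{-1}]$ with $R$ real closed. Then $G$ is the group of $R$-points of its Weil restriction, which is an abelian variety. By the proof of Theorem \ref{algebraic}, Theorem \ref{finiteness} applies to it. The irreducible components $Y$ of the Zariski closures of the sets $X_b$ lie in one definable family. A generic point $c$ of $X_b$ is generic in one such $Y$, and $W(c/M)=\Lambda(Y)$. This proves Lemma \ref{uniform} for $T$, so $\Tdiv$ has a model companion.

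Finally, all torsion points lie in every model. So the condition that $P$ contains them passes to submodels and extensions, and it can be added to both theories.
\end{proof}

\section{Generic Endomorphisms and Tameness}\label{endos}

We return to o-minimal $T$. Let $\VV$ be an infinite $\emptyset$-definable vector space over a field $K$, with each scalar $\emptyset$-definable. By Fact \ref{facts}(2), $K$ has characteristic zero. The inductive theory $T^C_\theta$ of \cite{C25} adds to $T$ a $K$-linear endomorphism $\theta$ of $\VV$ subject to constraints $C$. \emph{Nontrivial} constraints are of one of two kinds:
\begin{itemize}
\item a single equation $f(\theta)=0$, where $f\in K[X]$ has degree at least two;
\item a possibly empty set of conditions $\ker f(\theta)^{n_f}=\ker f(\theta)^{n_f+1}$, with $f$ irreducible.
\end{itemize}
Condition (H4) says that for each $\emptyset$-definable family $X_b\subseteq\VV^n$ there is an $\calL$-formula which holds of $b$ in $M$ exactly when $X_b$ has a point that is $K$-linearly independent over $\VV(M)$. Chini \cite{C25} proved that (H4) implies that every $T^C_\theta$ has a model companion.

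\begin{thm}[Theorem \ref{D}]\label{endo}
For nontrivial $C$, the following are equivalent:
\begin{enumerate}
\item $\VV$ has no local one-parameter subgroup;
\item \textup{(H4)} holds;
\item $T^C_\theta$ has a model companion.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). We induct on the largest dimension of a member of the family; the case where all members are empty is trivial. Let $c\in X_b$ be generic over $M$. By Lemma \ref{generic}, the space $\{k\in K^n:k\cdot c\in\VV(M)\}$ equals $\Lambda_K(X_b\cap U)$ for a box $U$. By Theorem \ref{finiteness}, there is a finite set $F\subseteq K^n\setminus\{0\}$ meeting every nonzero space that arises in this way.

Let $X'_b$ be obtained from $X_b$ by removing the fibers of dimension $\dim X_b$ of the maps $x\mapsto k\cdot x$, for $k\in F$. No removed point is independent over $\VV(M)$. If $X'_b$ is nonempty of dimension $\dim X_b$, its generic points are independent, by the choice of $F$. This condition on $b$ is definable. For the remaining $b$, apply the induction hypothesis to $X'_b$.

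(2)$\Rightarrow$(3) is Chini's theorem.

(3)$\Rightarrow$(1). Suppose $\lambda$ is a local one-parameter subgroup defined over $M$, where $(M,\theta)$ is $|K|^+$-saturated and existentially closed. Let $Y$ be the set of $y\in(0,1]$ such that
\[
(M,\theta)\models\forall s,t\in(0,\epsilon)\ \big(\theta\lambda(s)=\lambda(t)\to\theta\lambda(ys)=\lambda(yt)\big).
\]
It contains every $1/m$, so $|Y|>|K|$. For each $k\in K$, at most one $y$ satisfies $\lambda(ys)=k\lambda(s)$ for all small $s>0$. Choose $y\in Y$ that does so for no $k$.

Let $s>0$ be infinitesimal over $M$, and let $t>0$ be infinitesimal over a model $M_1\succcurlyeq M$ containing $s$. The vectors $\lambda(s),\lambda(ys)$ are linearly independent and lie in the subspace $\mu_M$, so they are independent over $\VV(M)$. Likewise $\lambda(t),\lambda(yt)$ are independent over $\VV(M_1)$. So for large enough $N$ we can write $\VV(N)=\VV(M)\oplus U$, where $U$ contains all four vectors and $\dim_K U>|K|$.

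Let $E=K[X]/(f)$ if $C$ is of the first kind, and $E=K(X)$ otherwise. Identify $U$ linearly with a direct sum of copies of $E$, so that $\lambda(s)$ and $\lambda(t)$ are $1$ and $X$ in the first copy, while $\lambda(ys)$ and $\lambda(yt)$ are $1$ in the second and third copies. Extend $\theta$ to $\VV(N)$ by letting it act on $U$ as multiplication by $X$. The result is a model of $T^C_\theta$ in which $\theta\lambda(s)=\lambda(t)$ but $\theta\lambda(ys)\neq\lambda(yt)$. This contradicts existential closedness.
\end{proof}

Together with the neostability results of \cite{C26}, this completes the trichotomy proposed there. Let $T$ expand an ordered group and let $C$ be nontrivial. If $\VV$ has a local one-parameter subgroup, then $T^C_\theta$ has no model companion. Otherwise the model companion exists, and by \cite{C26} it is distal when $T$ is linear, and has TP$_2$ and is NATP when $T$ is not.

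\end{document}
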